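\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{\bf A stability inequality for the Poincar\'e metric\\ and a theorem of Espinar and Rosenberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a complete noncompact oriented surface with Gaussian curvature $K$, on which
$$\Delta u-aKu=0$$
has a positive solution for some $a>0$. Espinar and Rosenberg studied the conformal type of $\Sigma$ when $a\le 1/4$ and the area grows at most quadratically. We give a short proof of their theorem by testing the stability inequality with a power of the density of the Poincar\'e metric. It shows that either $\Sigma$ is conformally $\C$ or $\C^*$, or its geodesic disks of large radius $s$ have area at least a constant times $s^{2+2a}$. The proof uses neither the Gauss--Bonnet formula nor the theory of geodesic circles and the cut locus. The same method gives their Huber-type theorem.
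\end{abstract}

\section{Introduction}

A two-sided minimal surface $\Sigma$ in a Riemannian $3$-manifold is stable if the second variation of its area is non-negative for every compactly supported variation. By the Gauss equation, this amounts to the inequality
$$\int_\Sigma Vf^2\le\int_\Sigma\left\{\norm{\nabla f}^2+aKf^2\right\}$$
for all compactly supported $f$. Here $a=1$, $K$ is the Gaussian curvature of $\Sigma$, and $2V$ is the ambient scalar curvature plus the squared length of the second fundamental form. One may forget the immersion and ask what this inequality says about a complete surface when $V\ge0$ and $a$ is any positive constant.

For $V=0$ the inequality holds exactly when $\Delta u-aKu=0$ has a positive solution \cite{FCS}. This leads to the number
$$a_0=\sup\{a\ge0:\ \Delta u-aKu=0\text{ has a positive solution on }\Sigma\}.$$
D.~Fischer-Colbrie and R.~Schoen \cite{FCS} showed that $a_0<1$ for every complete conformal metric on the unit disk, and asked for the best bound. After work of M.~do~Carmo and C.~K.~Peng \cite{dCP}, A.~V.~Pogorelov \cite{P}, S.~Kawai \cite{K}, and T.~Colding and W.~Minicozzi \cite{CM}, the question was settled by P.~Castillon \cite{Ca}: a complete noncompact oriented surface with $a_0>1/4$ is conformally $\C$ or $\C^*=\C\setminus\{0\}$.

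The hyperbolic plane has $a_0=1/4$, so the remaining range requires a further hypothesis. J.~M.~Espinar and H.~Rosenberg \cite{ER} imposed \emph{asymptotic area growth of degree $k>0$}, or $k$-AAG. This means that the area of the geodesic disk of radius $s$, divided by $s^k$, has a finite positive limit as $s\to\infty$. Their main result is the following; see Remark \ref{r:hyp} for the conventions on $a_0$ and on orientation.

\medskip
\noindent{\bf Theorem} \cite[Theorem 4.1]{ER}{\bf:} {\it Suppose that a complete oriented surface $\Sigma$ has $k$-AAG and $0<a_0\le1/4$. For $k<2$, it is conformally $\C$ or $\C^*$. For $k=2$, it is parabolic and has finite topology.}
\medskip

P.~B\'erard and P.~Castillon \cite{BC} later obtained the conclusion $\C$ or $\C^*$ under sharp hypotheses: area $o(s^{2+4a/(1-4a)})$ for $a<1/4$, and subexponential area growth for $a=1/4$.

Both proofs use radial test functions, and both rest on the inequality
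$$l'(s)\le2\pi\chi(D(s))-\int_{D(s)}K$$
for the length $l(s)$ of the boundary of the geodesic disk $D(s)$. Since $l$ need not even be continuous, this inequality and its integrated form require the analysis of the cut locus due to F.~Fiala, P.~Hartman, K.~Shiohama and M.~Tanaka \cite{Fi,H,ST}. One must then recover the topology of $\Sigma$ from the numbers $\chi(D(s))$, deduce parabolicity from the area growth, and finally identify the conformal structure by uniformization.

We apply uniformization at the start, and the other steps become unnecessary. If $\Sigma$ is neither $\C$ nor $\C^*$, its metric $g$ has a conformal multiple $\lambda^2g$ of curvature $-1$. We test the stability inequality with
$$f=\lambda^a(s-r)_+^{1+a},$$
where $r$ is the distance to a point, and apply H\"older's inequality once.

The use of a conformal factor in the test function goes back to do~Carmo--Peng \cite{dCP} and Fischer-Colbrie--Schoen \cite{FCS}, who compared $g$ with the \emph{flat} metric of the disk; see \cite{PS} for a recent version in higher dimensions. The H\"older step is of the kind used by R.~Schoen, L.~Simon and S.-T.~Yau \cite{SSY}, and related integral estimates for equations of logistic type appear in \cite[Section 3]{PRS}. Our observation is that, with the \emph{hyperbolic} metric and the exponent $a$, these devices work for every $a>0$ and directly on $\Sigma$, whatever its topology.

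Section 2 fixes the notation, and Section 3 rewrites the stability inequality in terms of $\lambda$. In Section 4 we prove

\medskip
\noindent{\bf Theorem \ref{t:main}:} {\it Let $\Sigma$ be a complete noncompact oriented surface on which $\Delta u-aKu=0$ has a positive solution, where $a>0$. If
$$\liminf_{s\to\infty}\frac{{\rm Area}(D(s))}{s^{2+2a}}=0,$$
then $\Sigma$ is conformally $\C$ or $\C^*$.}
\medskip

This contains the theorem of Espinar and Rosenberg, with the stronger conclusion also for $k=2$. It does not reach the sharp growth hypotheses of \cite{BC}; the contribution here is the proof.

Section 5 is not needed for the main theorem. There we truncate the same test function, and obtain at once the Huber-type theorem of \cite{ER} and the integrability of the potential.

\section{Preliminaries}

Throughout, $(\Sigma,g)$ is a smooth, connected, complete Riemannian surface without boundary. It is oriented, except in Remark \ref{r:hyp}. Gradients, Laplacians and integrals all refer to $g$.

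Let $r$ be the distance to a fixed point, $D(s)=\{r<s\}$, and $A(s)={\rm Area}(D(s))$. We write $x_+=\max\{x,0\}$. A \emph{test function} is a Lipschitz function with compact support. All we need about $r$ is that $\norm{\nabla r}\le1$ almost everywhere and that $\overline{D(s)}$ is compact.

Let $a>0$ and let $V\ge0$ be locally integrable. The operator $L=\Delta+V-aK$ is \emph{non-positive} on an open set $U$ if
\begin{equation}\label{e:stab}
\int_U Vf^2\le\int_U\left\{\norm{\nabla f}^2+aKf^2\right\}
\end{equation}
for every test function $f$ supported in $U$.

If $\Delta u=aKu$ with $u>0$, then $\Delta-aK$ is non-positive on $\Sigma$. Indeed, we have $aK=\Delta\ln u+\norm{\nabla\ln u}^2$, and integration by parts gives the familiar identity
\begin{equation}\label{e:pos}
\int_\Sigma\left\{\norm{\nabla f}^2+aKf^2\right\}=\int_\Sigma\norm{\nabla f-f\nabla\ln u}^2\ge0 .
\end{equation}

The one external result needed for the main theorem is the Uniformization Theorem: \emph{a noncompact simply connected Riemann surface is biholomorphic to $\C$ or to the unit disk} \cite[\S27]{Fo}. Apply it to the universal cover of a noncompact $\Sigma$. If the cover is $\C$, the deck group is a discrete group of translations with noncompact quotient, so $\Sigma$ is $\C$ or $\C^*$. Otherwise the Poincar\'e metric of the disk descends to $\Sigma$. This gives the form that we use.

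\begin{theorem}[Poincar\'e, Koebe]\label{t:unif}
A noncompact Riemann surface other than $\C$ and $\C^*$ carries a complete conformal metric of curvature $-1$.
\end{theorem}

\section{A stability inequality for the Poincar\'e metric}

A conformal metric of curvature $-1$ allows us to eliminate $K$ from \eqref{e:stab}, and leaves a positive term on the left-hand side.

\begin{lemma}\label{l:key}
Let $L=\Delta+V-aK$ be non-positive on an open set $U$, and let $\lambda>0$ be a smooth function on $U$ such that $\lambda^2g$ has curvature $-1$. Put
$$Q(f)=\norm{\nabla f}^2-2af\langle\nabla f,\nabla\ln\lambda\rangle .$$
Then every test function $f$ supported in $U$ satisfies
\begin{equation}\label{e:key}
\int_U(V+a\lambda^2)f^2\le\int_UQ(f),
\end{equation}
and every locally Lipschitz function $\eta$ satisfies, almost everywhere in $U$,
\begin{equation}\label{e:square}
Q(\lambda^a\eta)\le\lambda^{2a}\norm{\nabla\eta}^2 .
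\end{equation}
\end{lemma}

\begin{proof}
The curvature of $\lambda^2g$ is $\lambda^{-2}(K-\Delta\ln\lambda)$, so $K=\Delta\ln\lambda-\lambda^2$. Substituting this in \eqref{e:stab} and integrating by parts gives \eqref{e:key}. For $f=\lambda^a\eta$, completing the square gives
\[
Q(f)\le\norm{\nabla f-af\nabla\ln\lambda}^2=\lambda^{2a}\norm{\nabla\eta}^2 .\qedhere
\]
\end{proof}

\section{On the theorem of J.~M.~Espinar and H.~Rosenberg}

\begin{theorem}\label{t:main}
Let $\Sigma$ be a complete noncompact oriented surface on which $\Delta u-aKu=0$ has a positive solution, where $a>0$. If
\begin{equation}\label{e:growth}
\liminf_{s\to\infty}\frac{A(s)}{s^{2+2a}}=0,
\end{equation}
then $\Sigma$ is conformally $\C$ or $\C^*$.
\end{theorem}

\begin{proof}
Suppose not. By Theorem \ref{t:unif}, there is a metric $\lambda^2g$ of curvature $-1$ on $\Sigma$. By \eqref{e:pos}, Lemma \ref{l:key} applies with $U=\Sigma$ and $V=0$. For $s>1$, take $f=\lambda^a\eta$ with $\eta=(s-r)_+^{1+a}$, and write $w=\lambda\,(s-r)_+$. Then
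$$\lambda^2f^2=w^{2+2a},\qquad\lambda^{2a}\norm{\nabla\eta}^2\le(1+a)^2w^{2a}.$$
The lemma and H\"older's inequality therefore give
$$a\int_{D(s)}w^{2+2a}\le(1+a)^2\int_{D(s)}w^{2a}\le(1+a)^2\left(\int_{D(s)}w^{2+2a}\right)^{\frac a{1+a}}A(s)^{\frac1{1+a}}.$$
The integral on the left is finite and positive. Hence, with $c_a=\big(a/(1+a)^2\big)^{1+a}$,
$$A(s)\ge c_a\int_{D(s)}w^{2+2a}\ge c_a\,(s-1)^{2+2a}\int_{D(1)}\lambda^{2+2a}.$$
The last integral is positive and independent of $s$. This contradicts \eqref{e:growth}.
\end{proof}

Both cases of the theorem of Espinar and Rosenberg follow.

\begin{corollary}\label{c:ER}
Let $\Sigma$ be a complete oriented surface with $k$-AAG, $k\le2$, and $a_0>0$. Then $\Sigma$ is conformally $\C$ or $\C^*$. In particular, it is parabolic and has finite topology.
\end{corollary}

\begin{proof}
Since $k>0$, the area of $\Sigma$ is infinite, so $\Sigma$ is noncompact. Since $a_0>0$, there is a positive solution for some $a>0$. Finally, \eqref{e:growth} holds because $k\le2<2+2a$.
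\end{proof}

\begin{remark}\label{r:hyp}
The statement in \cite{ER} reads $0\le a_0\le1/4$, but its proof starts from a positive solution for some $a>0$, as ours does. This is necessary. For $a=0$ the function $u=1$ is a solution on every surface, including a once-punctured torus with a flat cylindrical end, which has $1$-AAG.

Orientability is also implicit in the conclusion for $k<2$, as the complete flat M\"obius band shows. The conclusion for $k=2$ does not require it, and our proof covers that case as well. If $\Sigma$ is not orientable, lift $g$ and $u$ to the oriented double cover. Its disks have area at most $2A(s)$, so it is $\C$ or $\C^*$ by Theorem \ref{t:main}. Thus $\pi_1(\Sigma)$ is finitely generated, that is, $\Sigma$ has finite topology. Positive superharmonic functions on $\Sigma$ lift to the cover and so are constant, that is, $\Sigma$ is parabolic.
\end{remark}

\section{A Huber-type theorem and integrability of the potential}

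We now assume that $L$ is non-positive only outside a compact set. The Poincar\'e metric may then exist, but we show that its area is finite. We conclude by a classical theorem on Fuchsian groups, due essentially to Siegel (see \cite[Chapter 4]{Ka}): \emph{a complete oriented surface of curvature $-1$ and finite area is conformally a compact Riemann surface minus finitely many points.}

For sharper forms of the next result, proved by the method of geodesic circles, see \cite{BC,BC2}.

\begin{theorem}\label{t:huber}
Let $\Sigma$ be a complete noncompact oriented surface. Let $L=\Delta+V-aK$, with $a>0$ and $V\ge0$, be non-positive outside a compact set $\Omega$. Assume that $\liminf_{s\to\infty}A(s)/s^{2m}=0$, where either
\begin{itemize}
\item[\rm(i)] $m=1+a$, or
\item[\rm(ii)] $m$ is arbitrary and $V\ge c$ for some constant $c>0$.
\end{itemize}
Then $V\in L^1(\Sigma)$, and $\Sigma$ is conformally a compact Riemann surface minus finitely many points.
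\end{theorem}

\begin{proof}
In case (i) put $c=0$. In case (ii) we may increase $m$ so that $m\ge1+a$. In place of H\"older's inequality we use the following fact: there is $C_1=C_1(a,m,c)>0$ such that
\begin{equation}\label{e:young}
m^2x^{2a}y^{2m-2}\le\tfrac12(c+ax^2)\,x^{2a}y^{2m}+C_1\qquad\text{for all }x,y>0 .
\end{equation}
This is clear if $(c+ax^2)y^2\ge2m^2$. Otherwise $xy$ is bounded, and in case (ii) so is $y$. The left-hand side, which equals $m^2(xy)^{2a}y^{2(m-1-a)}$, is then bounded.

Let $P\subset\Sigma$ consist of two points if $\Sigma$ is conformally $\C$ or $\C^*$, and let $P=\emptyset$ otherwise. By Theorem \ref{t:unif}, $\Sigma\setminus P$ carries a complete metric $\lambda^2g$ of curvature $-1$. Put $U=\Sigma\setminus(\Omega\cup P)$. Fix a smooth function $\zeta:\Sigma\to[0,1]$ that vanishes near $\Omega\cup P$ and equals $1$ outside a compact set. The support $E$ of $\nabla\zeta$ is a compact subset of $U$. For $s,T>0$ define, on $U$,
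$$h=\min\left\{1,\ Ts^{-m}\lambda^a(s-r)_+^m\right\},\qquad f=\zeta h .$$
Then $f$ is a test function supported in $U$. There are $s_0$ and $T_0$ such that $h=1$ near $E$ whenever $s\ge s_0$ and $T\ge T_0$. For such $s$ and $T$,
$$\int_EQ(f)=\int_EQ(\zeta)=:C_0$$
does not depend on $s$ or $T$.

Off $E$ we have $Q(f)=\zeta^2Q(h)$. Moreover, $Q(h)=0$ almost everywhere on the sets $\{h=0\}$ and $\{h=1\}$. On the open set $\{0<h<1\}\subset D(s)$, inequalities \eqref{e:square} and \eqref{e:young} give
$$Q(h)\le T^2s^{-2m}\,m^2\lambda^{2a}(s-r)^{2m-2}\le\tfrac12(V+a\lambda^2)h^2+C_1T^2s^{-2m}.$$
Inserting these estimates in \eqref{e:key}, we obtain
$$\frac12\int_U(V+a\lambda^2)\zeta^2h^2\le C_0+C_1T^2\frac{A(s)}{s^{2m}}.$$
Let $s\to\infty$ along a sequence for which the last term tends to zero, and then let $T\to\infty$. The function $h$ increases first to $\min\{1,T\lambda^a\}$ and then to $1$. By monotone convergence,
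$$\int_U(V+a\lambda^2)\zeta^2\le2C_0 .$$

Since $\zeta=1$ outside a compact set, $V\in L^1(\Sigma)$. If $\Sigma$ is $\C$ or $\C^*$, nothing remains to be proved. Otherwise $P=\emptyset$, the complete hyperbolic metric $\lambda^2g$ has finite area $\int_\Sigma\lambda^2$, and Siegel's theorem applies.
\end{proof}

\begin{corollary}\label{c:huber}
Let $\Sigma$ be a complete oriented surface with $k$-AAG, and let $L=\Delta+V-aK$, with $a>0$ and $V\ge0$, be non-positive outside a compact set.
\begin{itemize}
\item If $k\le2$, then $V\in L^1(\Sigma)$ and $\Sigma$ is conformally a compact Riemann surface minus finitely many points.
\item For every $k$, the potential $V$ has no positive lower bound.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion follows from case (i). If $V\ge c>0$, case (ii) shows that $\Sigma$ has finite area, which is incompatible with $k$-AAG.
\end{proof}

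\begin{remark}
The first assertion contains \cite[Theorem 5.1]{ER} and the integrability statement of \cite[Theorem 6.2]{ER}. The second excludes complete noncompact surfaces without boundary, as in \cite[Theorem 6.1]{ER}. We do not revisit the other statements of \cite{ER}, such as those on surfaces with boundary or with $\int_\Sigma K_+<\infty$.
\end{remark}

\end{document}
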